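\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cind}{c-ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
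\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\bar{A}}
\newcommand{\ph}{\varphi}

\title{Reduction over finite fields of the tame local Langlands correspondence for split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be a split reductive group over a $p$-adic field $F$ with residue field $k$. Vogan conjectured that the irreducible representations of $G(k)$ are parametrized by inertia equivalence classes of tame Langlands parameters for $G(F)$, compatibly with parahoric restriction. This was known for $GL_n$ and $SL_n$. We show that the conjecture holds if and only if all simple factors of $G$ are of type $A$.

\noindent We then prove a corrected statement, which uses the special parameters of Imai and Vogan and Zhu's tame categorical correspondence. It covers every irreducible representation of $G(k)$ when $G$ is of classical type with connected centre, in every residue characteristic.
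\end{abstract}

\section*{Introduction}

This paper determines the split groups for which Vogan's conjectural Langlands parametrization for finite groups of Lie type is correct. It also proves a corrected form of the conjecture for groups of classical type with connected centre.

\medskip
Let $F$ be a $p$-adic field with ring of integers $\cO$ and residue field $k=\mathbb{F}_q$. Let $G$ be a split connected reductive group over $\cO$, with complex dual group $\Gamma$. Once a generator of tame inertia and a Frobenius element are fixed, a tame Langlands parameter is a triple $\ph=(s,N,f)$, with $s,f\in\Gamma$ semisimple and $N\in\Lie\Gamma$ nilpotent, such that
\[
\Ad(s)N=N,\qquad fsf^{-1}=s^q,\qquad \Ad(f)N=qN .
\]
Write $C(\cdot)$ for centralizers in $\Gamma$. The $L$-packet of $\ph$ is expected to be parametrized by the irreducible representations of $S_\ph=\pi_0(C(\ph)/Z(\Gamma))$.

Two parameters are \emph{inertia equivalent}, $\ph\sim\ph'$, if the triples $(s,N,fC(s)^0)$ and $(s',N',f'C(s')^0)$ are conjugate. Let $B_\ph$ be the component group of the stabilizer of the first triple in $\Gamma/Z(\Gamma)$, and let $\iota:S_\ph\to B_\ph$ be the natural map. Vogan's conjecture, as formulated in \cite{Col}, has three parts.
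\begin{enumerate}[label=V.\arabic*]
\item\label{V1} There is a surjection $\cM$ from $\Irr G(k)$ to the set of inertia equivalence classes, and the fiber over $[\ph]$ admits a labelling $\zeta\mapsto\sigma_\zeta$ by $\Irr B_\ph$.
\item\label{V2} Each representation in this fiber, inflated to $G(\cO)$, occurs in a member of the $L$-packet of $\ph$.
\item\label{V3} The $L$-packet admits a labelling $\psi\mapsto\pi_\psi$ by $\Irr S_\ph$ for which $\sigma_\zeta$ occurs in $\pi_\psi$ exactly when $\psi$ occurs in $\zeta\circ\iota$.
\end{enumerate}
As in \cite{Col}, the labellings may depend on base points. We divide by $Z(\Gamma)$ because enhancements that are non-trivial on it belong to other inner forms.

\medskip
For $GL_n$ the conjecture follows from the work of Macdonald \cite{Mac}, Schneider and Zink \cite{SZ}, and Silberger and Zink \cite{SiZ}. Collacciani \cite{Col} proved it for $SL_n$. For general groups, Imai and Vogan \cite{IV} later proposed a different parametrization. They keep only the parameters in which $N$ is special, and they record the image of $f$ in a group built from Lusztig's canonical quotient. Imai \cite{Im} constructed such a parametrization and conjectured a relation with the categorical local Langlands correspondence. We know of no proof of a compatibility of this kind for the groups of type $B$, $C$ or $D$.

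\medskip
Our first result settles the original conjecture. \emph{It holds for $G$ if and only if every simple factor of $G$ is of type $A$.} The positive half, Theorem \ref{typeA}, extends the method of \cite{Col} to all isogeny types and centres. The negative half, Theorem \ref{failure}, applies to any Langlands correspondence that gives unramified parameters to unipotent representations. Its proof is a count based on Lusztig's classifications, and the discrepancy may well have been noticed by experts.

Our second result describes what is true instead. Zhu's tame correspondence \cite{Zhu} attaches to each $\sigma\in\Irr G(k)$ a coherent sheaf on the stack of tame parameters, whose fibers give the multiplicities of $\sigma$ in representations of $G(F)$. Suppose that $G$ has connected centre. We show that the monodromy on the support of this sheaf is bounded by a special class determined by $\sigma$ (Proposition \ref{support}). If $G$ is also of classical type, we compute the sheaf along that class: \emph{it is a line bundle on exactly one equivalence class in the sense of \cite{IV} and vanishes on the others, and its fibers obey the rule \ref{V3} up to a character that does not depend on $\sigma$} (Theorem \ref{main} and Corollary \ref{classical}). There is no condition on $p$ or $q$. Remark \ref{SL2} shows that the extra character cannot be omitted in general.

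The main tool is Proposition \ref{trace}, which expresses traces on these fibers through the homology of Springer fibers. It controls only linear combinations of Deligne--Lusztig characters, and we recover the individual representations by positivity. Several earlier ideas guided the argument. Positivity is used in a similar way in Lusztig's work on unipotent supports \cite{L92}. The shape of Theorem \ref{main} parallels his description of character sheaves along their unipotent support \cite{L15}, and Reeder's computations of $K$-types for exceptional groups \cite{Ree}. In Proposition \ref{trace} the Frobenius element and the centralizing element exchange roles, as they do in the Fourier transform of \cite{ACR}.

\medskip
The second result has the following limits. It rests on the preprint \cite{Zhu}, through the two statements \ref{Z1} and \ref{Z2} below, and it concerns the representations produced by that correspondence. It does not treat semisimple elements with disconnected centralizer. For thirteen families of the exceptional Weyl groups it gives only the bound on the support. We have not compared our labelling with that of \cite{Im}, so we do not claim the conjecture of that paper in its literal form.

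Sections \ref{secA} and \ref{secfail} treat the original conjecture and are independent of \cite{Zhu}. Section \ref{sectrace} proves the trace formula, and Section \ref{sechead} the corrected conjecture.

\section*{Notation}
\begin{itemize}
\item We put $K=G(\cO)$ and $K^+=\ker(K\to G(k))$. A representation of $G(k)$ \emph{occurs} in a representation $\pi$ of $G(F)$ if it occurs in $\pi^{K^+}$.
\item We fix a maximal torus $T$ in a Borel subgroup of $\Gamma$. Its Weyl group is $W$, with length function $\ell$.
\item For a tame parameter $(s,N,f)$ we put $\gamma=s\exp N$. The element $s$ has finite order prime to $p$, so $C(s^q)=C(s)$.
\item The character group of a finite abelian group $A$ is $A^\wedge$. For an automorphism $\theta$ of $A$, we write $A^\theta$ for the invariants and $A_\theta$ for the coinvariants. These two groups have the same order.
\item Homology has complex coefficients. In the Springer correspondence the regular nilpotent orbit corresponds to the trivial representation.
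\end{itemize}

\section{Vogan's conjecture for groups of type $A$}\label{secA}

In this section all simple factors of $G$ are of type $A$. We deduce the conjecture from the following result.

\begin{theorem}[\cite{Mac,SZ,SiZ}; see {\cite[Section 1]{Col}}]\label{GL}
Let $M$ be a product of general linear groups. The irreducible representations $\overline\Pi(s,N)$ of $M(k)$ are indexed by the conjugacy classes of pairs $(s,N)$ that extend to tame parameters, compatibly with twisting by characters. Let $\Pi$ be the irreducible representation of $M(F)$ with tame parameter $(s,N,f)$. Then $\overline\Pi(s,N)$ occurs once in $\Pi$. Any other irreducible representation of $M(k)$ occurring in $\Pi$ has the form $\overline\Pi(s,N')$ with $\dim C(s,N')<\dim C(s,N)$.
\end{theorem}

\subsection{The inertia equivalence classes}

Write $G=G_1/D$, where $D$ is a central split torus and the derived group of $G_1$ is a product of special linear groups. The standard representation of each factor extends to $G_1$. These extensions, together with the map to the split torus $G_1/G_{1,\mathrm{der}}$, embed $G_1$ in a product $M$ of general linear groups with $M_{\mathrm{der}}\subseteq G_1$.

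The quotient $Q=M/G_1$ is a split torus. The maps $M\to Q$ and $G_1\to G$ are surjective on points over $F$, $\cO$ and $k$. The dual groups are
\[
\Gamma_1=M^\vee/Q^\vee,\qquad \Gamma=\ker(\Gamma_1\to D^\vee).
\]
Let $\Xi=\{(c,d)\in Q^\vee\times Q^\vee\mid c^{q-1}=1\}$ and $\overline\Xi=\{c\in Q^\vee\mid c^{q-1}=1\}$. Class field theory identifies them with the groups of tame characters of $Q(F)$ and of characters of $Q(k)$. They act on parameters of $M$ and on pairs $(\tilde s,N)$ by multiplication.

\begin{lemma}\label{params}
Let $\ph$ and $\ph'$ be tame parameters for $G_1$.
\begin{enumerate}[label=(\alph*)]
\item The parameter $\ph$ has a tame lift $\tilde\ph=(\tilde s,N,\tilde f)$ to $M^\vee$, which is unique up to $\Xi$.
\item We have $\ph\sim\ph'$ if and only if $(\tilde s,N)$ is conjugate to $(c\tilde s',N')$ for some $c\in\overline\Xi$.
\item Let $\Xi_\ph\le\Xi$ and $\overline\Xi_\ph\le\overline\Xi$ be the stabilizers of the conjugacy classes of $\tilde\ph$ and of $(\tilde s,N)$. Then $S_\ph\cong\Xi_\ph$ and $B_\ph\cong\overline\Xi_\ph$, and $\iota$ corresponds to $(c,d)\mapsto c$.
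\end{enumerate}
\end{lemma}
\begin{proof}
(a) Arbitrary lifts satisfy $\tilde f\tilde s\tilde f^{-1}=c\tilde s^q$ with $c\in Q^\vee$. Replace $\tilde s$ by $z\tilde s$, where $z\in Q^\vee$ and $z^{q-1}=c$. Uniqueness follows from the same computation.

(b) Centralizers in $M^\vee$ are connected, and $C_{M^\vee}(\tilde s)$ is the preimage of $C_{\Gamma_1}(s)^0$. Suppose that $g\in M^\vee$ carries $(\tilde s,N)$ to $(c\tilde s',N')$ with $c\in Q^\vee$. Then $g\tilde fg^{-1}$ conjugates $\tilde s'$ to $c^{q-1}\tilde s'^q$, while $\tilde f'$ conjugates it to $\tilde s'^q$. So these two elements lie in the same coset of $C_{M^\vee}(\tilde s')$ if and only if $c^{q-1}=1$.

(c) Take $\ph'=\ph$ above. Then $g\mapsto c$ is a homomorphism from the stabilizer of $(s,N,fC_{\Gamma_1}(s)^0)$ onto the finite group $\overline\Xi_\ph$. Its kernel is the image of the connected group $C_{M^\vee}(\tilde s,N)$, which contains $Z(\Gamma_1)$. This gives $B_\ph\cong\overline\Xi_\ph$. The same argument applies to the map $g\mapsto(c,d)$ defined on $C_{\Gamma_1}(\ph)$ by $g\tilde\ph g^{-1}=(c\tilde s,N,d\tilde f)$.
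\end{proof}

\subsection{Compatibility with the Langlands correspondence}

We use the correspondence obtained by restriction, as in \cite{GK}. The $L$-packet of $\ph$ for $G_1$ consists of the constituents of $\Pi|_{G_1(F)}$, where $\Pi$ has parameter $\tilde\ph$. The $L$-packets of $G$ are those of $G_1$ on which $D(F)$ acts trivially. They are the ones whose parameter lies in $\Gamma$.

\begin{theorem}\label{typeA}
If all simple factors of $G$ are of type $A$, then \ref{V1}, \ref{V2} and \ref{V3} hold. Moreover $\sigma_\zeta$ has multiplicity one in $\pi_{\zeta\circ\iota}$.
\end{theorem}
\begin{proof}
Suppose first that $G=G_1$, and write $\overline\Pi=\overline\Pi(\tilde s,N)$. The restrictions of $\Pi$ and $\overline\Pi$ to $M_{\mathrm{der}}$ are multiplicity free. For $\Pi$ this is \cite{Tad}, and for $\overline\Pi$ it holds because $k^*$ is cyclic. So their restrictions to $G_1$ are multiplicity free too.

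By Clifford theory (see \cite[Section 2]{GK}), $Q(F)$ permutes the constituents of $\Pi$ through a simply transitive action of its quotient $\Xi_\ph^\wedge$. Likewise $Q(k)$ permutes those of $\overline\Pi$ through a simply transitive action of $\overline\Xi{}_\ph^\wedge$. Two irreducible representations of $M(k)$ share a constituent if and only if they differ by a twist in $\overline\Xi$. By Lemma \ref{params}, declaring the fiber of $\cM$ over $[\ph]$ to be the set of constituents of $\overline\Pi$ proves \ref{V1}. We fix a base point $\sigma_1$ in this fiber.

Let $K_M^+=\ker(M(\cO)\to M(k))$. It acts on $\Pi^{K^+}$ through $\ker(Q(\cO)\to Q(k))$. Suppose that a non-trivial character occurred, and extend it to a character $\chi$ of $Q(F)$. Then $\Pi\otimes\chi^{-1}$ would have depth zero and a wildly ramified parameter, which is impossible. Hence $\Pi^{K^+}=\Pi^{K_M^+}$.

Since $C(c\tilde s,N)=C(\tilde s,N)$, Theorem \ref{GL} shows that no twist of $\overline\Pi$ other than $\overline\Pi$ occurs in $\Pi$. So every member of the fiber occurs exactly once in $\Pi|_{G_1(F)}$, which gives \ref{V2}. Let $\pi_1$ be the constituent containing $\sigma_1$, and take it as base point of the $L$-packet.

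Given $\zeta\in\overline\Xi{}_\ph^\wedge$, choose $m\in M(\cO)$ mapping to $\zeta$. By Lemma \ref{params}(c), the image of $m$ in $\Xi_\ph^\wedge$ is $\zeta\circ\iota$. As $m$ normalizes $K$, the representation $\sigma_\zeta={}^m\sigma_1$ occurs in ${}^m\pi_1=\pi_{\zeta\circ\iota}$. This proves \ref{V3}.

Now let $G=G_1/D$. Since $\Gamma_1=\Gamma Z(\Gamma_1)$, the two groups induce the same conjugations. For $s\in\Gamma$ we have
\[
C_{\Gamma_1}(s)^0\cap\Gamma=C_\Gamma(s)^0Z(\Gamma)=C_\Gamma(s)^0 .
\]
So for parameters in $\Gamma$, the relation $\sim$, the groups $S_\ph$ and $B_\ph$, and the map $\iota$ are the same for $G$ as for $G_1$. By comparison of central characters, the fiber over $[\ph]$ consists of representations trivial on $D(k)$ if $s\in\Gamma$, and contains none otherwise. If $s\in\Gamma$, multiplying $f$ by an element of $Z(\Gamma_1)$ gives an equivalent parameter in $\Gamma$. The statement for $G$ is therefore part of the statement for $G_1$.
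\end{proof}

\section{Failure of the conjecture in the other types}\label{secfail}

We need only one property of the Langlands correspondence:
\begin{equation}\tag{U}\label{U}
\text{if a unipotent representation of $G(k)$ occurs in $\pi$, then the parameter of $\pi$ has $s=1$.}
\end{equation}
It holds for the correspondence for unipotent representations constructed in \cite{L95,Sol}.

\begin{theorem}\label{failure}
Suppose that $G$ has a simple factor not of type $A$. For any Langlands correspondence satisfying \eqref{U}, there is no map $\cM$ satisfying \ref{V1} and \ref{V2}.
\end{theorem}
\begin{proof}
Suppose that $\cM$ exists. By \ref{V2} and \eqref{U}, it sends unipotent representations to classes with $s=1$. For these classes $fC(s)^0=\Gamma$, so they correspond to nilpotent orbits, and $B_\ph=\pi_0(C_{\Gamma_{\mathrm{ad}}}(N))$. Let $u$ be the number of unipotent representations of $G(k)$. Let $e$ be the number of conjugacy classes of pairs $(N,\eta)$ with $\eta\in\Irr\pi_0(C_{\Gamma_{\mathrm{ad}}}(N))$. Then \ref{V1} gives $u\le e$.

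Both numbers are multiplicative over the simple factors, and they agree in type $A$. The number $u$ is given in \cite{L84a}, and $e$ by the generalized Springer correspondence for $\Gamma_{\mathrm{ad}}$ \cite{L84b}. Let $b(m)$ be the number of bipartitions of $m$, with $b(m)=0$ for $m<0$. Let $t_1=6,\ t_2=10,\ t_3=28,\dots$ be the positive even triangular numbers. The values are as follows, with sums over $d\ge1$.
\[
\begin{array}{l|l|l}
\text{type of }G & u-|\Irr W| & e-|\Irr W|\\ \hline
B_n,\ n\ge2 & \sum b(n-d^2-d) & \sum b(n-t_d)\\
C_n,\ n\ge2 & \sum b(n-d^2-d) & \sum b(n-2d^2-2d)\\
D_n,\ n\ge4 & \sum b(n-4d^2) & \sum b(n-8d^2)\\
G_2,\,F_4,\,E_6,\,E_7,\,E_8 & 4,\ 12,\ 5,\ 16,\ 54 & 1,\ 1,\ 0,\ 0,\ 1
\end{array}
\]
We have $t_d\ge d(2d+1)>d^2+d$, and $b$ is strictly increasing from $b(-1)=0$ onwards. In the classical rows, each term of the middle column is therefore at least the corresponding term of the last column, with strict inequality for $d=1$. So $u>e$ in every row, a contradiction.
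\end{proof}

\section{The categorical correspondence and Deligne--Lusztig characters}\label{sectrace}

The aim of this section is Proposition \ref{trace}. From now on $G$ is any split group. We identify the coefficient field of \cite{Zhu} with $\C$, and we use $\sqrt q>0$ to pass from the $C$-group to the $L$-group.

\subsection{The stack of tame parameters}

The stack of tame parameters is $[\cX/\Gamma]$, where $\cX$ is the scheme
\[
\cX=\{(\gamma,f)\in\Gamma\times\Gamma\mid \gamma=f^{-1}\gamma^qf\}.
\]
Only finitely many conjugacy classes $\fc\subset\Gamma$ satisfy $\fc^q=\fc$. For each of them, the stratum $\cX_\fc=\{\gamma\in\fc\}$ is a bundle over $\fc$ whose fibers are cosets of $C(\gamma)$. So it is smooth of dimension $\dim\Gamma$. The irreducible components of $\cX$ are the closures of the connected components of the strata.

Let $\ph=(s,N,f)$ be a parameter and $\fh=\Lie C(s)$. By \cite[Section 2]{GR}, there is an $\mathfrak{sl}_2$-triple in $\fh$ through $N$, with cocharacter $\lambda$ and opposite nilpotent $N^-$, such that $f=f_0\lambda(\sqrt q)$ with $f_0$ centralizing the triple. The centralizer $C_{\mathrm{red}}(\ph)$ of $s$, $f_0$ and the triple is a Levi factor of $C(\ph)$.

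We call $\ph$ \emph{tempered} if $f_0$ lies in a compact subgroup. Every connected component of a stratum contains a tempered point, because every component of a linear algebraic group contains an element of finite order.

Let $\ph$ be tempered. Consider the Slodowy slice $\Sigma=N+\fh^{N^-}$, and put $\varsigma(y)=s\exp y$ for $y\in\Sigma$. The map $\Phi(y)=q\Ad(f)^{-1}y$ preserves $\Sigma$ and fixes $N$. Its eigenvalues on $\fh^{N^-}$ have absolute values $q^{1+j/2}$ with $j\ge0$. We have
\[
f^{-1}\varsigma(y)^qf=\varsigma(\Phi y).
\]
Let $\fm$ be a $C_{\mathrm{red}}(\ph)$-stable complement of $\fh^N$ in $\Lie\Gamma$. Since the slice is transversal to the conjugacy class of $\gamma$, the map
\begin{equation}\label{coords}
(m,y)\longmapsto\exp(m)\varsigma(y)\exp(-m)
\end{equation}
gives analytic coordinates on $\Gamma$ near $\gamma$.

\begin{lemma}\label{smooth}
At a tempered point $\ph$, the scheme $\cX$ is smooth. It meets the germ $\mathcal T=\{(\varsigma(y),f\exp(-m))\}$ transversally in the single point $\ph$.
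\end{lemma}
\begin{proof}
On $\mathcal T$, in the coordinates \eqref{coords}, the $\dim\Gamma$ equations of $\cX$ read $(0,y)=(m,\Phi y)$. As $1$ is not an eigenvalue of $\Phi$, they define the reduced point $(0,N)$.
\end{proof}

\subsection{Zhu's correspondence}

Let $\widetilde\Gamma$ be the variety of pairs $(\gamma,B)$ with $\gamma$ in the Borel subgroup $B$. It has natural maps $\pi:\widetilde\Gamma\to\Gamma$ and $\nu:\widetilde\Gamma\to T$. Over the regular semisimple set, $\pi$ is a $W$-covering and $\nu$ is equivariant. Let $\mathrm{St}_w\subset\widetilde\Gamma\times\widetilde\Gamma$ be the closure of the graph of $w\in W$, and let $\omega_w$ be its dualizing sheaf. Define
\[
\mathbf a:\widetilde\Gamma\times\Gamma\to\widetilde\Gamma\times\widetilde\Gamma,\qquad
\mathbf a\big((\gamma,B),f\big)=\big((\gamma,B),(f^{-1}\gamma^qf,f^{-1}Bf)\big).
\]
On $\mathbf a^{-1}(\mathrm{St}_w)$, the map $\nu$ takes values in the finite set $\{s\in T\mid w(s)=s^q\}$. Accordingly $L\mathbf a^*\omega_w=\bigoplus_s\cK_{w,s}$. The same pairs $(w,s)$ index the Deligne--Lusztig characters $R_w(s)$ of $G(k)$ \cite{DL}, and we normalize this indexing as in \cite{Zhu}.

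Zhu's equivalence restricts to a fully faithful functor $\mathbb L$ from depth-zero representations of $G(F)$ to ind-coherent complexes on $[\cX/\Gamma]$. It sends the compact induction from $K$ of the chosen Gelfand--Graev representation to the structure sheaf. For $\sigma\in\Irr G(k)$ put
\[
\fA_\sigma=\mathbb L(\cind_K^{G(F)}\sigma).
\]
We use the following two properties.
\begin{enumerate}[label=Z.\arabic*]
\item\label{Z1} If $\varrho$ is a finite-dimensional representation of the reductive quotient of a parahoric subgroup, then $\mathbb L(\cind\varrho)$ is a maximal Cohen--Macaulay coherent sheaf, placed in degree $0$ \cite[Sections 1.2 and 5]{Zhu}.
\item\label{Z2} In the Grothendieck group of equivariant coherent sheaves on $\Gamma\times\Gamma$ supported on $\cX$,
\[
\sum_\sigma(-1)^{\ell(w)}\langle R_w(s),\sigma\rangle\,[\fA_\sigma]=[R(\pi\times\mathrm{id})_*\cK_{w,s}].
\]
\end{enumerate}
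Property \ref{Z2} is read off from the construction in \cite[Sections 4 and 5]{Zhu}. The equivalence is the Frobenius trace of the monodromic Bezrukavnikov equivalence, which matches the costandard sheaf of $w\in W$ with $\omega_w$. The trace sends the former to the compactly induced Deligne--Lusztig complex, and the latter to the spectral Deligne--Lusztig induction on the right-hand side.

Let $V_\sigma(\ph)$ be the fiber of $\fA_\sigma$ at $\ph$. It is a representation of $C(\ph)$. For $\psi\in\Irr S_\ph$, let $\psi_\ph$ be the direct image of the equivariant bundle defined by $\psi$ on the orbit of $\ph$. By \ref{Z1}, the functor $P\mapsto\Hom(\mathbb LP,\psi_\ph)$ on finitely generated projective depth-zero representations is represented by a depth-zero representation $\Pi(\ph,\psi)$ of $G(F)$. This is the representation that the categorical correspondence attaches to $(\ph,\psi)$; we do not need it to be irreducible. By definition,
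\begin{equation}\label{mult}
\Hom_K(\sigma,\Pi(\ph,\psi))=\Hom_{C(\ph)}(V_\sigma(\ph),\psi).
\end{equation}

\subsection{A trace formula}

From now on we fix $s\in T$, conjugate to $s^q$, and we assume that $H=C(s)$ is \emph{connected}. Its Weyl group $W_H$ is the stabilizer of $s$ in $W$. The elements $w$ with $w(s)=s^q$ form a coset $w_1W_H$, where $w_1$ preserves the positive roots of $H$. Put $\theta(v)=w_1^{-1}vw_1$ for $v\in W_H$.

Let $Y$ be the smooth variety of pairs $(y,B)$, where $y\in\Sigma$ and $B$ is a Borel subgroup of $H$ with $y\in\Lie B$. The maps
\[
c\cdot(y,B)=(c^2\Ad\lambda(c)^{-1}y,\ \lambda(c)^{-1}B\lambda(c)),\qquad c\in\C^*,
\]
contract $\Sigma$ to $N$ as $c\to0$. For a tempered parameter we lift $\Phi$ to $Y$ by $B\mapsto f^{-1}Bf$.

Let $h\in H$ be an element of finite order centralizing the triple. The fixed locus $\Sigma^h$ is a Slodowy slice in $\fh^h$. The map $Y^h\to\Sigma^h$ is a disjoint union of copies of the Grothendieck resolution of $\fh^h$, restricted to this slice. Hence it is small, and $Y^h$ is smooth of pure dimension $n=\dim\Sigma^h$.

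Over the dense set of $y\in\Sigma^h$ that are regular semisimple in $\fh$, this map is a $W_H$-covering. Indeed, $h$ lies in the torus $C_H(y)$, and so in every Borel subgroup containing that torus. Let $Z_v\subset Y^h\times Y^h$ be the closure of the graph of $v\in W_H$. These correspondences define the Springer action of $W_H$ on
\[
\cH_h=H_*(Y^h),
\]
see \cite[Chapters 3 and 8]{CG}. The variety $Y^h$ is homotopy equivalent to its fiber over $N$. That fiber is a disjoint union of Springer fibers, so it has no odd homology \cite{DLP}. In particular $\cH_1$ is the homology of the Springer fiber of $N$ in $H$.

If $h$ commutes with $f_0$, then $\Phi$ acts on $\cH_h$, and $\Phi v\Phi^{-1}=\theta(v)$. This action has finite order, because a power of $f_0$ lies in the connected centralizer of $s$, $h$ and the triple.

\begin{prop}\label{trace}
Let $\ph=(s,N,f)$ be tempered, let $h\in C_{\mathrm{red}}(\ph)$ have finite order, and let $w=w_1v$ with $v\in W_H$. Then
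\[
\sum_\sigma(-1)^{\ell(w)}\langle R_w(s),\sigma\rangle\,\tr(h,V_\sigma(\ph))=\tr(v^{-1}\Phi,\cH_h).
\]
\end{prop}
\begin{proof}
\emph{Step 1: restriction to the slice.} By \ref{Z1} and Lemma \ref{smooth}, each $\fA_\sigma$ is locally free on $\cX$ near $\ph$, and its derived restriction to $\mathcal T$ is $V_\sigma(\ph)$. By \ref{Z2}, the left-hand side is the trace of $h$ on the derived restriction of $R(\pi\times\mathrm{id})_*\cK_{w,s}$ to $\mathcal T$.

Near $\pi^{-1}(\gamma)$, the coordinates \eqref{coords} identify $\widetilde\Gamma$ with $\fm\times\pi^{-1}(\varsigma\Sigma)$, so base change applies. The manifold $\pi^{-1}(\varsigma\Sigma)$ has one piece for each $s'\in Ws$, on which $\nu$ is close to $s'$. The map $B\mapsto B\cap H$ identifies each piece with a neighbourhood of the fiber of $Y$ over $N$. Since $w_1$ preserves the positive roots of $H$, it carries the piece of $s$ to the piece of $s^q$ by the identity of $Y$. So $w$ does so by $v$.

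Over $\mathcal T$, on the piece of $s$, the map $\mathbf a$ becomes
\[
Y\times\fm\to Y\times(\fm\times Y),\qquad (x,m)\mapsto(x,(m,\Phi x)).
\]
The restriction of $\omega_w$ to the target is a sheaf $\cK$ on $Y\times Y$, placed at $m=0$. Up to a character of $\langle h\rangle$, it is the dualizing sheaf of the closure of the graph of $v$, so it is algebraic. Over the regular semisimple set it is equivariantly the structure sheaf of that graph, because the canonical bundle of $\Gamma$ is equivariantly trivial. With $g=(\mathrm{id},\Phi):Y\to Y\times Y$, the left-hand side is therefore
\[
\tr\big(h,R\Gamma(Y,Lg^*\cK)\big).
\]
The complex $Lg^*\cK$ has proper support, as $N$ is the only fixed point of $\Phi$ in $\Sigma$.

\emph{Step 2: localization at $h$.} Let $i:Y^h\to Y$ be the inclusion, with normal bundle $\mathcal N$. For an equivariant class on a space where $h$ acts trivially, write $\tr_h$ for the sum of its eigencomponents weighted by the eigenvalues. By the Lefschetz--Riemann--Roch formula \cite{BFQ}, the trace above equals $\chi(Y^h,Lg^*\kappa)$, where
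\[
\kappa=\tr_h\big(L(i\times i)^*\cK\big)\cdot\mathrm{pr}_1^*\Big(\tr_h\sum_j(-1)^j\Lambda^j\mathcal N^\vee\Big)^{-1}.
\]
This class is supported on $Y^h\times_{\Sigma^h}Y^h$.

Over the regular semisimple set, the graph of $v$ meets $Y^h\times Y^h$ cleanly with excess bundle $\mathcal N$. So $\kappa$ restricts there to the class of the structure sheaf of $Z_v$. By smallness, the rest of $Y^h\times_{\Sigma^h}Y^h$ has dimension less than $n$. Hence $\kappa-[\cO_{Z_v}]$ is a combination of sheaves with supports of dimension less than $n$. By Riemann--Roch with supports \cite[Chapter 18]{Ful}, such sheaves contribute $0$, and $\cO_{Z_v}$ contributes the intersection number of $Z_v$ with the graph of $\Phi$ in $Y^h\times Y^h$.

\emph{Step 3: the intersection number.} Compose $\Phi$ with the action of $c\in\C^*$. For $c$ outside a finite set, $N$ remains the only fixed point in $\Sigma$. The complement of this finite set is connected, so the intersection number does not change. Neither does the action on $\cH_h$.

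Let $Y_1\subset Y^h$ be the preimage of a ball around $N$ whose boundary is transversal to the action of $\mathbb R_{>0}$. It is a compact manifold with boundary and a deformation retract of $Y^h$. For small $c$, the modified $\Phi$ maps $Y_1$ into its interior. In $Y_1\times Y_1$, the graph of $\Phi$ then has its boundary in $\partial Y_1\times Y_1$, and $Z_v$ has its boundary in $Y_1\times\partial Y_1$. By Lefschetz duality and the K\"unneth formula, their intersection number is the alternating trace of $v^{-1}\Phi$ on $H_*(Y_1)=\cH_h$. There is no odd homology, so the proposition follows.
\end{proof}

\section{The corrected conjecture}\label{sechead}

The goal of this section is Theorem \ref{main}. We keep the element $s$, with connected centralizer $H$.

\subsection{Families}

Let $E\in\Irr W_H$ be $\theta$-stable. Choose a real extension of $E$ to $W_H\rtimes\langle\Phi\rangle$ in which $\Phi$ has finite order, and put
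\[
R_E=\frac1{|W_H|}\sum_{v\in W_H}\tr(v^{-1}\Phi,E)\,(-1)^{\ell(w_1v)}R_{w_1v}(s).
\]
Up to sign, this is Lusztig's almost character attached to $E\otimes\mathrm{sgn}$. The $R_E$ have the same span as the $R_w(s)$. By orthogonality of characters, Proposition \ref{trace} becomes
\begin{equation}\label{key}
\sum_\sigma\langle R_E,\sigma\rangle\,\tr(h,V_\sigma(\ph))=t_E(\ph,h),\qquad\text{where }\ t_E(\ph,h):=\tr\big(\Phi,\Hom_{W_H}(E,\cH_h)\big).
\end{equation}

Each family $\cF\subset\Irr W_H$ determines a special nilpotent orbit $\mathbb O_\cF\subset\fh$. For $N\in\mathbb O_\cF$, let $\bA$ be Lusztig's canonical quotient of $\pi_0(C_H(N))$. Let $z\mapsto\bar z$ be the map $C_H(N)\to\bA$, and let $C^\flat$ be its kernel. If $(s,N,f)$ is a parameter, conjugation by $f^{-1}$ induces an automorphism of $\bA$, which we also denote by $\theta$.

We call $\cF$ \emph{elementary} if each of its irreducible factors either belongs to a Weyl group of classical type or has one or three elements. This excludes one family in each of the types $G_2$, $F_4$ and $E_6$, three in $E_7$ and seven in $E_8$. We recall the facts that we need.

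\begin{enumerate}[label=L.\arabic*]
\item\label{L1} The set of constituents of the $R_w(s)$ is a disjoint union of sets $\cE(s,\cF)$, indexed by the $\theta$-stable families. For $E\in\cF$, the function $R_E$ is a combination of characters in $\cE(s,\cF)$ \cite[Theorem 4.23]{L84a}, \cite{L88}.
\item\label{L2} If some $E\in\cF$ occurs in $\cH_1$, then $N$ lies in the closure of $\mathbb O_\cF$ \cite{BM}, \cite[Section 2]{GM}.
\item\label{L3} Let $\cF$ be elementary and $\theta$-stable, and let $N\in\mathbb O_\cF$. Then $\bA$ is an elementary abelian $2$-group. The members of $\cF$ occurring in $\cH_1$ are the Springer representations $E_\eta$ for $\eta\in\bA^\wedge$. Each occurs once, and $C_H(N)$ acts on the multiplicity space by $\eta$. There is also a $\theta$-equivariant injection $y\mapsto E^y$ of $\bA$ into $\cF$, with $E^1=E_1$, which depends only on $H$ and $\cF$.

Put $a=|\bA^\theta|$. The set $\cE(s,\cF)$ can be labelled as $\{\sigma_{x,\chi}\}$, with $x\in\bA_\theta$ and $\chi\in(\bA^\theta)^\wedge$, and the extensions can be chosen, so that
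\[
\langle R_{E_\eta},\sigma_{x,\chi}\rangle=\frac{\eta(x)}a,\qquad
\langle R_{E^y},\sigma_{x,\chi}\rangle=\frac{\chi(y)}a
\]
for all $\theta$-fixed $\eta$ and $y$. If $s=1$, one can take the trivial extensions.
\end{enumerate}

In \ref{L3}, the identification of $\bA$ with the group attached to $\cF$, under which $E_\eta$ has the label $(1,\eta)$, is \cite{L14}. The representation $E^y$ is the one with label $(y,1)$, and it exists by \cite[Chapter 4]{L84a}. The two formulas follow from \cite[Theorem 4.23]{L84a} and Alvis--Curtis duality, at first up to a sign depending on $\sigma_{x,\chi}$. This sign is constant, because $E_1$ is the only member of $\cF$ with minimal $b$-invariant. Indeed, it follows that $\langle R_{E_1},\sigma\rangle$ is, up to a sign independent of $\sigma$, the leading coefficient of the degree polynomial of $\sigma$.

\begin{defi}[\cite{IV}]\label{approx}
A parameter $\ph=(s,N,f)$ is special if $N$ is special in $\fh$. For special parameters we write $\ph\approx\ph'$ if the triples $(s,N,fC^\flat)$ and $(s',N',f'C'^\flat)$ are conjugate. We put $\bA_\ph=\bA^\theta$, and we let $\iota:S_\ph\to\bA_\ph$ be induced by $z\mapsto\bar z$.
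\end{defi}

When $\bA$ is abelian, the groups $\bA_\ph$ of equivalent parameters are canonically isomorphic. Moreover, $z\mapsto(s,N,fz)$ identifies $\bA_\theta$ with the set of $\approx$-classes having the given pair $(s,N)$.

\subsection{The support of $\fA_\sigma$}

Fix a $\theta$-stable family $\cF$. Let $\fc$ be the conjugacy class of $s\exp N$ for $N\in\mathbb O_\cF$.

\begin{prop}\label{support}
Let $\sigma\in\cE(s,\cF)$. Then $V_\sigma(\ph)=0$ unless $\gamma$ lies in the closure $\bar\fc$. The restriction of $\fA_\sigma$ to $\cX_\fc$ is locally free.
\end{prop}
\begin{proof}
By \ref{Z1}, the support of $\fA_\sigma$ is a union of irreducible components of $\cX$. So for the first claim it is enough to treat a tempered $\ph$ with $\gamma\notin\bar\fc$. For every $\theta$-stable $E\in\cF$ we then have
\[
\sum_{\sigma'}\langle R_E,\sigma'\rangle\dim V_{\sigma'}(\ph)=0.
\]
If the semisimple part of $\gamma$ is not conjugate to $s$, this holds because the right-hand side of \ref{Z2} vanishes near $\ph$. Otherwise it follows from \eqref{key} and \ref{L2}.

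The regular character of $G(k)$ is a combination of Deligne--Lusztig characters \cite{DL}. By \ref{L1}, its part $\sum_{\sigma'\in\cE(s,\cF)}\sigma'(1)\sigma'$ is a combination of the $R_E$ with $E\in\cF$. Hence
\[
\sum_{\sigma'\in\cE(s,\cF)}\sigma'(1)\dim V_{\sigma'}(\ph)=0,
\]
and every term vanishes.

On the open set where $\gamma\notin\bar\fc\setminus\fc$, the sheaf $\fA_\sigma$ is thus supported on $\cX_\fc$. The ideal of $\cX_\fc$ kills it generically, by Lemma \ref{smooth}. It therefore kills it everywhere on this open set, since $\fA_\sigma$ has no embedded points. So $\fA_\sigma$ is there a maximal Cohen--Macaulay sheaf on the smooth variety $\cX_\fc$, and is locally free.
\end{proof}

\subsection{Parametrization of the fibers}

For the rest of the section $\cF$ is elementary and $N\in\mathbb O_\cF$.

\begin{lemma}\label{ranks}
There is a bijection $[\ph]\mapsto x(\ph)$ from the set of $\approx$-classes in $\cX_\fc$ to $\bA_\theta$ such that $V_{\sigma_{x,\chi}}(\ph)$ has dimension $1$ if $x=x(\ph)$, and is zero otherwise. For tempered $\ph$ and $\theta$-fixed $\eta$, we have $t_{E_\eta}(\ph,1)=\eta(x(\ph))$.
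\end{lemma}
\begin{proof}
Let $\ph$ be tempered and put $m_{x,\chi}=\dim V_{\sigma_{x,\chi}}(\ph)$. By \ref{L3}, $t_{E_\eta}(\ph,1)$ is the trace of an operator of finite order on a line, so it has absolute value $1$. Thus \eqref{key} gives
\[
\Big|\sum_{x,\chi}\eta(x)\,m_{x,\chi}\Big|=a\qquad\text{for every character $\eta$ of $\bA_\theta$.}
\]
Taking $\eta=1$ shows that $\sum m_{x,\chi}=a$. Equality in the triangle inequality now forces each $\eta$ to be constant on the set of $x$ for which some $m_{x,\chi}$ is non-zero. So this set consists of one element $x(\ph)$, and $t_{E_\eta}(\ph,1)=\eta(x(\ph))$.

For $y\ne1$, the representation $E^y$ does not occur in $\cH_1$. Indeed, the formulas in \ref{L3} show that a $\theta$-fixed $E^y$ with $y\neq1$ is none of the $E_\eta$. So $\sum_\chi\chi(y)m_{x(\ph),\chi}=0$ for $1\ne y\in\bA^\theta$. By Fourier inversion, $m_{x(\ph),\chi}=1$ for all $\chi$.

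Let $z\in C_H(N)$ centralize the triple, and suppose that $\ph'=(s,N,fz)$ is tempered. Passing from $\ph$ to $\ph'$ composes $\Phi$ with $z^{-1}$, and so multiplies $t_{E_\eta}$ by $\eta(\bar z)$. Hence $x(\ph')=x(\ph)\bar z$. By Proposition \ref{support} the dimensions are locally constant on $\cX_\fc$, so this description extends to all parameters in the stratum. The description of the $\approx$-classes after Definition \ref{approx} now gives the bijection.
\end{proof}

To determine the action of $C(\ph)$ on these lines, we need to know which $E^y$ occur in $\cH_h$. This question concerns only $H$, and we answer it by applying the preceding results to another group.

\begin{lemma}\label{alpha}
There is an automorphism $\alpha$ of $\bA$, commuting with $\theta$, with the following property. For every $h\in H$ of finite order centralizing the triple, $E^y$ occurs in $\cH_h$ if and only if $y=\alpha(\bar h)$.
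\end{lemma}
\begin{proof}
We work with the split group whose dual is $H$, and with the semisimple element $1$. Then $a=|\bA|$.

First take the parameter $\ph_1$ with $f_0=1$. The map $\Phi$ is the action of $\sqrt q\in\C^*$, so it acts trivially on each $\cH_h$. In particular $x(\ph_1)=1$. Let $\psi_\chi$ be the character by which $C_{\mathrm{red}}(\ph_1)$ acts on $V_{\sigma_{1,\chi}}(\ph_1)$. By \eqref{key},
\[
n_y(h):=\dim\Hom_{W_H}(E^y,\cH_h)=\frac1a\sum_\chi\chi(y)\psi_\chi(h).
\]
Parseval's identity gives $\sum_yn_y(h)^2=1$. So $n_y(h)=1$ for a single element $y=y(h)$, the other $n_y(h)$ vanish, and $\psi_\chi(h)=\chi(y(h))$. Elements of finite order are Zariski dense in a reductive group. Hence $h\mapsto y(h)$ extends to a homomorphism $\pi_0(C_H(N))\to\bA$.

Suppose that $y(h)=1$. Then \eqref{key} at $\ph_1$ shows that every $E_\eta$ occurs once in $\cH_h$. Now take the parameter $\ph_h$ with $f_0=h$, for which $x(\ph_h)=\bar h$. Since $h$ acts trivially on $Y^h$, the new map $\Phi$ again acts trivially on $\cH_h$. So \eqref{key} at $\ph_h$ reads
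\[
1=\eta(\bar h)\cdot\frac1a\sum_\chi\tr\big(h,V_{\sigma_{\bar h,\chi}}(\ph_h)\big)\qquad\text{for all }\eta\in\bA^\wedge .
\]
Thus $\eta(\bar h)$ is independent of $\eta$, and $\bar h=1$.

The kernel of $h\mapsto y(h)$ is therefore contained in that of the surjection $h\mapsto\bar h$. Both maps take values in the finite group $\bA$, so $y(h)=\alpha(\bar h)$ for an automorphism $\alpha$.

Finally, return to a parameter for $G$. Conjugation by $f_0^{-1}$ maps $\cH_h$ to $\cH_{f_0^{-1}hf_0}$ and twists the action of $W_H$ by $\theta$. Since $y\mapsto E^y$ is equivariant, $\alpha$ commutes with $\theta$.
\end{proof}

\subsection{Compatibility with the categorical correspondence}

\begin{theorem}\label{main}
Let $G$ be split, let $C(s)$ be connected, and let $\cF$ be an elementary $\theta$-stable family. There exist
\begin{itemize}
\item a surjection $\cM$ from $\cE(s,\cF)$ to the set of $\approx$-classes of parameters in $\cX_\fc$,
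\item for each class $[\ph]$, a bijection $\sigma\mapsto\zeta_\sigma$ from $\cM^{-1}[\ph]$ to $\Irr\bA_\ph$,
\item for each parameter $\ph\in\cX_\fc$, a character $\epsilon_\ph$ of $S_\ph$,
\end{itemize}
such that, for all $\sigma\in\cE(s,\cF)$ and all parameters $\ph\in\cX_\fc$,
\[
V_\sigma(\ph)\cong
\begin{cases}
\epsilon_\ph\otimes(\zeta_\sigma\circ\iota)&\text{if }\cM(\sigma)=[\ph],\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\cM(\sigma_{x,\chi})$ be the class with $x(\ph)=x$, and put $\zeta_{\sigma_{x,\chi}}=\chi\circ\alpha$. By Lemma \ref{ranks}, it remains to determine the characters $\psi_\chi$ by which $C(\ph)$ acts on the lines $V_{\sigma_{x(\ph),\chi}}(\ph)$. They are trivial on the unipotent radical, so we may restrict them to $C_{\mathrm{red}}(\ph)$.

Suppose that $\ph$ is tempered and that $h\in C_{\mathrm{red}}(\ph)$ has finite order. By \eqref{key},
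\[
\frac1a\sum_\chi\chi(y)\psi_\chi(h)=t_{E^y}(\ph,h)\qquad(y\in\bA^\theta).
\]
By Lemma \ref{alpha}, the right-hand side vanishes unless $y=\alpha(\bar h)$. Fourier inversion gives
\begin{equation}\label{eps}
\psi_\chi(h)=\chi(\alpha(\bar h))\,\psi_1(h),\qquad \psi_1(h)=t_{E^{\alpha(\bar h)}}(\ph,h).
\end{equation}
By density, the first identity holds on all of $C_{\mathrm{red}}(\ph)$.

We put $\epsilon_\ph=\psi_1$ and check that it factors through $S_\ph$. If $h\in Z(\Gamma)$ has finite order, then $Y^h=Y$ and $\bar h=1$, so $\epsilon_\ph(h)=1$ by \eqref{eps}. If $T_0$ is a torus in $C_{\mathrm{red}}(\ph)$, then $Y^h=Y^{T_0}$ for a Zariski dense set of torsion points $h\in T_0$. By \eqref{eps}, $\epsilon_\ph$ is constant on this set, so it is trivial on $T_0$. Hence $\epsilon_\ph$ is trivial on $Z(\Gamma)C(\ph)^0$.

For general $\ph$, write the polar decomposition $f_0=f_c\exp(\xi)$. The elements $\exp(t\xi)$, for $t\in[0,1]$, lie in the identity component of the Zariski closure of $\langle f_0\rangle$. So they centralize $s$ and the triple. The parameters $(s,N,f_c\exp(t\xi)\lambda(\sqrt q))$ form a path in $\cX_\fc$ from a tempered parameter to $\ph$, and the path is fixed by $C_{\mathrm{red}}(\ph)$. By Proposition \ref{support}, the characters of $C_{\mathrm{red}}(\ph)$ on the fibers vary continuously along the path, and are therefore constant. The result for $\ph$ follows by restriction from the tempered case.
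\end{proof}

\begin{cor}\label{classical}
Let $G$ be a split group with connected centre whose simple factors are of type $A$, $B$, $C$ or $D$. There is a surjection $\cM$ from $\Irr G(k)$ to the set of $\approx$-classes of special tame parameters, whose fiber over $[\ph]$ is labelled by $\Irr\bA_\ph$. For $\sigma\in\Irr G(k)$, let $\fc_\sigma$ be the conjugacy class of the elements $\gamma$ attached to the parameters in $\cM(\sigma)$. Then, for every tame parameter $\ph$ and every $\psi\in\Irr S_\ph$:
\begin{enumerate}[label=(\alph*)]
\item if $\sigma$ occurs in $\Pi(\ph,\psi)$, then $\gamma$ lies in the closure of $\fc_\sigma$;
\item if $\gamma\in\fc_\sigma$, then $\sigma$ occurs in $\Pi(\ph,\psi)$ if and only if $\cM(\sigma)=[\ph]$ and $\psi=\epsilon_\ph\otimes(\zeta_\sigma\circ\iota)$, and the multiplicity is then one.
\end{enumerate}
The map $\cM$ is uniquely determined by (a) and (b).
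\end{cor}
\begin{proof}
The derived group of $\Gamma$ is simply connected, so every $C(s)$ is connected. Its root system is of classical type, so all its families are elementary. The sets $\cE(s,\cF)$ partition $\Irr G(k)$. The pairs $(s,\cF)$ correspond to the strata of special parameters, since a special orbit $\mathbb O_\cF$ occurs in a parameter exactly when $\cF$ is $\theta$-stable. Now apply Proposition \ref{support}, Theorem \ref{main} and \eqref{mult}.

By (a) and (b), $\fc_\sigma$ is the largest class on which $\sigma$ occurs, and $\cM(\sigma)$ is the set of parameters in that stratum at which it occurs. This proves uniqueness.
\end{proof}

\begin{rmk}
The group $G=SO_5$ shows how the correction works. The nilpotent orbits of $\Gamma=Sp_4$ are $(4)$, $(2,2)$, $(2,1,1)$ and $(1^4)$. Statement \ref{V1} allows $1+2+1+1=5$ representations with $s=1$, whereas $G(k)$ has six unipotent representations. In Corollary \ref{classical} the non-special orbit $(2,1,1)$ does not appear. The orbit $(2,2)$ has $\bA\cong\mathbb Z/2\mathbb Z$, so it carries two $\approx$-classes with two representations each. The total is $1+4+1=6$.
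\end{rmk}

\begin{rmk}\label{SL2}
The character $\epsilon_\ph$ plays the role of the base point of the $L$-packet in \cite{Col}, and it can be non-trivial on the kernel of $\iota$. Take $G=SL_2$, $s=1$, $N=0$ and $f=\mathrm{diag}(1,-1)\in PGL_2(\C)$, so that $\cF=\{\mathrm{sgn}\}$ and $\bA=1$. Let $h$ be an antidiagonal involution. Then $Y^h$ has two contractible components, which are exchanged both by $W$ and by $\Phi$. So \eqref{eps} gives $\epsilon_\ph(h)=-1$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{ACR} A.-M. Aubert, D. Ciubotaru and B. Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations}, Compos. Math. 161 (2025).
\bibitem{BFQ} P. Baum, W. Fulton and G. Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. 143 (1979).
\bibitem{BM} W. Borho and R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981).
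\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{Col} E. Collacciani, \emph{A reduction over finite fields of the tame local Langlands correspondence for $SL_n$}, arXiv:2501.09085.
\bibitem{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{GM} M. Geck and G. Malle, \emph{On the existence of a unipotent support for the irreducible characters of a finite group of Lie type}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{GK} S. Gelbart and A. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. 43 (1982).
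\bibitem{GR} B. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010).
\bibitem{Im} N. Imai, \emph{Finite Langlands correspondence}, arXiv:2508.15101.
\bibitem{IV} N. Imai and D. Vogan, \emph{Langlands parameters for reductive groups over finite fields}, arXiv:2506.06961.
\bibitem{L84a} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, 1984.
\bibitem{L84b} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).
\bibitem{L88} G. Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque 168 (1988).
\bibitem{L92} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. 94 (1992).
\bibitem{L95} G. Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Int. Math. Res. Not. (1995).
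\bibitem{L14} G. Lusztig, \emph{Families and Springer's correspondence}, Pacific J. Math. 267 (2014).
\bibitem{L15} G. Lusztig, \emph{Restriction of a character sheaf to conjugacy classes}, arXiv:1204.3521.
\bibitem{Mac} I. G. Macdonald, \emph{Zeta functions attached to finite general linear groups}, Math. Ann. 249 (1980).
\bibitem{Ree} M. Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. 520 (2000).
\bibitem{SZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. 517 (1999).
\bibitem{SiZ} A. Silberger and E.-W. Zink, \emph{Explicit Shintani base change and the Macdonald correspondence for characters of $GL_n(k)$}, J. Algebra 319 (2008).
\bibitem{Sol} M. Solleveld, \emph{A local Langlands correspondence for unipotent representations}, Amer. J. Math. 145 (2023).
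\bibitem{Tad} M. Tadi\'c, \emph{Notes on representations of non-archimedean $SL(n)$}, Pacific J. Math. 152 (1992).
\bibitem{Zhu} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.
\end{thebibliography}

\end{document}
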